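\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\geo}{geo}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Resolvent discretization and Martin boundaries]{Resolvent discretization of diffusions and Martin boundaries of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We discretize Sullivan's diffusion by an explicit formula involving its resolvent.
This gives a short proof of the theorem of Ballmann, Nandi, and Polymerakis which realizes limit sets of discrete groups as Martin boundaries of symmetric random walks.
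\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Martin boundary of a transient process records the limits of quotients of its Green kernel.
A diffusion on a manifold and a random walk on a discrete subset therefore have closely related Martin boundaries if their Green kernels are proportional.
To make use of this, one has to produce such a random walk and to control the length of its jumps.
We do both by means of one formula.

Let $H$ be a complete, connected, non-compact Riemannian manifold with distance $\rho$, volume $\mathcal L$, Laplacian $\Delta\ge0$, and minimal heat kernel $p$.
Let $\Gamma$ be a properly discontinuous group of isometries of $H$, possibly with torsion, and $M=\Gamma\backslash H$.
The bottoms of the spectra satisfy $0\le\lambda_0(M)\le\lambda_0(H)$.
Put $\lambda=\lambda_0(M)$ and
\begin{align*}
  G_\lambda(z,w)=\int_0^\infty e^{\lambda t}p(t,z,w)\,dt.
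\end{align*}
The quotient $M$ is called \emph{$\lambda_0$-recurrent} if the corresponding integral on $M$ diverges, that is, if
\begin{align}\label{rec}
  \sum_{\gamma\in\Gamma}G_\lambda(z,\gamma w)=\infty
  \quad\text{whenever $z\notin\Gamma w$.}
\end{align}
In this case, $\Delta\vf=\lambda\vf$ has a positive $\Gamma$-invariant solution $\vf$ on $H$, unique up to a factor \cite[Theorems 2.1 and 2.7]{Su}.
Sullivan's \emph{$\vf$-process} $\mathcal S$ is the diffusion on $H$ with transition density $e^{\lambda t}p(t,z,w)\vf(w)/\vf(z)$.
It is transient precisely when $G_\lambda$ is finite off the diagonal.

Let $X$ be an orbit of $\Gamma$ and $\mu=(\mu(x,y))_{x,y\in X}$ the transition matrix of a $\Gamma$-invariant, irreducible, transient random walk on $X$.
Its Green kernel is $g=\sum_{n\ge0}\mu^n$, and its Martin kernel with origin $o\in X$ is $k(x,y)=g(x,y)/g(o,y)$.
Write $K$ for the Martin kernel of $\mathcal S$ with the same origin.
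In the terminology of \cite{BNP}, $\mu$ is an \emph{FLS-restriction} of $\mathcal S$ if, for some choice of $o$,
\begin{align*}
  k(x,y)=K(x,y)\quad\text{for all $x,y\in X$ with $y\notin\{x,o\}$.}
\end{align*}
If $H$ is a Hadamard manifold with pinched negative curvature, the \emph{limit set} $\Lambda_\Gamma$ consists of the accumulation points of $X$ in the sphere at infinity $\partial_{\geo}H$.

Our aim is a short proof of the following result of Ballmann, Nandi, and Polymerakis \cite[Theorem A]{BNP}.

\begin{theo}\label{main}
Suppose that $M$ is $\lambda_0$-recurrent, and let $X$ be any orbit of $\Gamma$.
\begin{enumerate}
\item
If $\mathcal S$ is transient, then it has an irreducible, symmetric, $\Gamma$-invariant FLS-restriction $\mu$ to $X$.
If, in addition, $H$ has a lower Ricci curvature bound and there is a square-integrable $\lambda_0(M)$-eigenfunction on $M$, then there is such a $\mu$ whose first moment and entropy are finite.
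\item
Let $H$ be a Hadamard manifold with pinched negative curvature, and suppose that $\lambda_0(M)<\lambda_0(H)$ or that $H$ is symmetric.
Then $\mathcal S$ is transient and, for every FLS-restriction $\mu$ to $X$, the identity of $X$ extends to a homeomorphism $X\cup\Lambda_\Gamma\to X\cup\partial_\mu X$ onto the Martin compactification of $\mu$.
\end{enumerate}
\end{theo}

Discretizations of Brownian motion go back to Furstenberg \cite{Fu} and to Lyons and Sullivan \cite{LS}.
Ballmann and Ledrappier \cite{BL2} discovered that, for \emph{balanced} data, the Lyons-Sullivan procedure gives a symmetric walk whose Green kernel is proportional to that of the manifold; see \cite{BP} for more general diffusions.
The proof of (1) in \cite{BNP} rests on this procedure and on the arguments of \cite{BL2}.
For the first moment, it also needs Gaussian heat kernel bounds \cite{SC}, Kac's lemma \cite{Ka}, and two estimates involving stopping times.
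Derimay \cite{De} has recently adapted the Lyons-Sullivan procedure to Poisson boundaries of lattices in locally compact groups, again by balayage and stopping times.

None of these tools is needed here.
Normalize $\vf$ to be $1$ on $X$, let $R$ be the resolvent of $\mathcal S$ at the parameter $1$, and take kernels and scalar products with respect to $\vf^2\mathcal L$.

\begin{theo}\label{formula}
Suppose that $M$ is $\lambda_0$-recurrent and $\mathcal S$ is transient.
Then there are $\ve>0$ and probability densities $a_x$, $x\in X$, on $H$ such that the kernel $N=R-\ve\sum_x a_x\otimes a_x$ is non-negative and
\begin{align*}
  \mu(x,y)=\ve\sum_{n\ge0}\la a_x,N^na_y\ra
\end{align*}
is a symmetric, $\Gamma$-invariant, stochastic matrix with Green kernel
\begin{align*}
  g(x,y)=\ve G_\lambda(x,y)\quad\text{for all $x\ne y$ in $X$.}
\end{align*}
\end{theo}

The symmetry of $\mu$ is visible in the formula, and the identity for $g$ is a rearranged geometric series.
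The first moment is bounded by applying the triangle inequality term by term.

Subtracting a rank one kernel from a Markov kernel is the splitting technique of Nummelin \cite{Nu1,Nu2} and of Athreya and Ney \cite{AN}.
Studying a continuous time process through its resolvent chain is standard as well; see \cite{MT}.
Our contribution is to split off one symmetric rank one kernel for each point of $X$, with densities that have the mean value property.
Like the balanced data of \cite{BL2}, these densities come from level sets of a Green function.

For (2), we quote Ancona's theorem on the Green kernel of $H$ for $\lambda<\lambda_0(H)$, as is done in \cite{BNP}.
It extends work of Anderson and Schoen \cite{AS} and involves neither $\Gamma$ nor $X$.
What has to be shown is that different limit points are distinguished by the values of their Martin kernels on $X$.
Our argument for this is a shortened form of the one in \cite[Section 4]{BNP}.
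The case $\lambda=\lambda_0(H)$ is derived there from the work of Ledrappier and Lim \cite{LL}.
For the symmetric spaces in Theorem \ref{main}, we solve a differential equation with constant coefficients instead.

The further results of \cite{BNP}, such as those on general Gromov hyperbolic spaces and those specific to Lyons-Sullivan walks, are not discussed here.

\subsection{Structure of the article}
The resolvent and the densities $a_x$ are introduced in Section \ref{secres}.
Section \ref{secdis} contains the proof of Theorem \ref{formula} and of the first assertion of Theorem \ref{main}(1).
Theorem \ref{main}(2) is proved in Section \ref{secmar}.
First moment and entropy are estimated in Appendix \ref{secmom}.

\subsection{Conventions}
From now on, $M$ is $\lambda_0$-recurrent, $X=\Gamma o$, $\vf=1$ on $X$, and $m=\vf^2\mathcal L$.
The stabilizer $\Gamma_o$ of $o$ is finite.
We fix $r>0$ such that the open balls $B_x=B(x,r)$, $x\in X$, are pairwise disjoint.

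We write $\la f,f'\ra=\int ff'\,dm$.
A \emph{kernel} is a Borel function $H\times H\to[0,\infty]$.
Kernels are composed, and act on non-negative functions, by integration against $m$.
The zeroth power of a kernel is the identity operator $I$.
All interchanges of sums and integrals below are instances of Tonelli's theorem.

If the Ricci curvature of $H$ is bounded from below, then the gradient estimate of Cheng and Yau \cite[Theorem 6]{CY} gives a constant $C_0$ such that
\begin{align}\label{cy}
  |\nabla\ln u|(z)\le C_0
\end{align}
for all $z\in H$ and all positive solutions of $\Delta u=\lambda u$ on $B(z,1)$.

\section{Sullivan's process and its resolvent}\label{secres}

The generator of $\mathcal S$ is $-D$, where $D=\Delta-2\nabla\ln\vf$ is the Laplacian of the weighted manifold $(H,m)$.
We use \cite{Gr} as a reference for basic facts about such operators.
With respect to $m$, the minimal heat kernel of $D$ is
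\begin{align*}
  q_t(z,w)=\frac{e^{\lambda t}p(t,z,w)}{\vf(z)\vf(w)}.
\end{align*}
It is positive, continuous, symmetric, and $\Gamma$-invariant, and satisfies $q_sq_t=q_{s+t}$ and $q_t1\le1$.
The \emph{resolvent} and the \emph{Green kernel} are
\begin{align*}
  R=\int_0^\infty e^{-t}q_t\,dt
  \quad\text{and}\quad
  G=\int_0^\infty q_t\,dt.
\end{align*}
Thus $G(z,w)=G_\lambda(z,w)/(\vf(z)\vf(w))$.
By the semigroup property, $R^n=\int_0^\infty\frac{t^{n-1}}{(n-1)!}e^{-t}q_t\,dt$ for $n\ge1$.
Hence
\begin{align}\label{res}
  R1\le1
  \quad\text{and}\quad
  \sum_{n\ge0}R^n=I+G.
\end{align}

Until the end of Section \ref{secdis}, assume that $\mathcal S$ is transient.
Then $K(z,w)=G(z,w)/G(o,w)$.
The function $G(\cdot,w)$ is locally integrable, smooth away from $w$, and solves $DG(\cdot,w)=\delta_w$.
It tends to $\infty$ at $w$ since $\dim H\ge2$.
(For $H=\R$, we would have $\lambda=0$ and $G=\infty$.)

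\begin{lem}\label{mean}
There is a $\Gamma$-equivariant family of non-negative functions $a_x\in C_c^\infty(B_x)$, $x\in X$, such that
\begin{align*}
  \la a_x,f\ra=f(x)\quad\text{whenever $Df=0$ on $B_x$.}
\end{align*}
In particular, $\la a_x,1\ra=1$ and, for all $x\ne y$ in $X$,
\begin{align}\label{twice}
  \la a_x,Ga_y\ra=\la a_x,G(\cdot,y)\ra=G(x,y).
\end{align}
\end{lem}

\begin{proof}
Let $u=G(\cdot,o)$ and $T>\max_{\partial B_o}u$.
Choose a smooth concave function $\theta$ on $\R$ which is the identity on $(-\infty,T]$ and constant on $[T+1,\infty)$.
Then $\theta(u)$ is smooth on $B_o$, constant near $o$, and equal to $u$ near $\partial B_o$.
On $B_o$, set
\begin{align*}
  a_o=D(\theta(u))=-\theta''(u)|\nabla u|^2\ge0.
\end{align*}
Both $a_o$ and $u-\theta(u)$ have compact support in $B_o$, and $D(u-\theta(u))=\delta_o-a_o$.
If $Df=0$ on $B_o$, we get
\begin{align*}
  f(o)-\la a_o,f\ra=\int_{B_o}(u-\theta(u))\,Df\,dm=0.
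\end{align*}
Extend $a_o$ by zero.
Since $a_o$ is $\Gamma_o$-invariant, we may define $a_{\gamma o}=a_o\circ\gamma^{-1}$.
For \eqref{twice}, apply the mean value property first to $G(z,\cdot)$ on $B_y$, where $z\in B_x$, and then to $G(\cdot,y)$ on $B_x$.
\end{proof}

\section{Resolvent discretization}\label{secdis}

The kernel $R$ dominates the positive continuous function $\int_1^2e^{-t}q_t\,dt$.
Hence there is an $\ve>0$ such that $\ve a_o(z)a_o(w)\le R(z,w)$ for all $z,w\in H$.
Set
\begin{align*}
  E(z,w)=\ve\sum_{x\in X}a_x(z)a_x(w),
  \qquad N=R-E,
  \qquad U=\sum_{n\ge0}N^n.
\end{align*}
Since $R$ is $\Gamma$-invariant and the $B_x$ are disjoint, we have $N\ge0$.
Define
\begin{align}\label{mu}
  \mu(x,y)=\ve\la a_x,Ua_y\ra.
\end{align}

\begin{proof}[Proof of Theorem \ref{formula}]
The kernel $N$ is symmetric and $\Gamma$-invariant, and therefore so is $\mu$.

Expand $R^n=(N+E)^n$ and sort the terms by the number of factors $E$.
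By \eqref{res}, this gives
\begin{align*}
  I+G=U+UEU+UEUEU+\cdots.
\end{align*}
The definitions of $E$ and $\mu$ show that $\ve\la a_x,U(EU)^ja_y\ra=\mu^{j+1}(x,y)$.
For $x\ne y$, we have $\la a_x,a_y\ra=0$, so that \eqref{twice} yields
\begin{align}\label{green}
  g(x,y)=\ve\la a_x,(I+G)a_y\ra=\ve G(x,y)=\ve G_\lambda(x,y).
\end{align}

It remains to show that $\mu$ is stochastic.
Let $\sigma=E1=\ve\sum_xa_x$.
If $0\le f\le1$, then $\sigma+Nf\le R1\le1$.
Iterating this, starting with $f=0$, we obtain
\begin{align}\label{sub}
  U\sigma\le1.
\end{align}
Hence $\tau=\sum_y\mu(x,y)=\la a_x,U\sigma\ra\le1$.
By invariance, $\tau$ does not depend on $x$.
Now \eqref{green} and \eqref{twice} give
\begin{align}\label{diverge}
  \sum_{n\ge0}\tau^n\ge\sum_{y\ne o}g(o,y)
  =\ve\int a_o(z)\sum_{y\ne o}G(z,y)\,dm(z)=\infty,
\end{align}
because the inner sum diverges for every $z\notin X$, by \eqref{rec}.
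Thus $\tau=1$.
\end{proof}

By \eqref{green} and \eqref{diverge}, $X$ is infinite and $0<g(x,y)<\infty$ for all $x\ne y$.
Hence $\mu$ is irreducible and transient, and
\begin{align*}
  k(x,y)=G(x,y)/G(o,y)=K(x,y)\quad\text{for $y\notin\{x,o\}$.}
\end{align*}
This proves the first assertion of Theorem \ref{main}(1).

\begin{rem}
Formula \eqref{mu} has a probabilistic meaning, which we do not use.
Observe $\mathcal S$ at the times of a Poisson process of rate one, and give a step from $z$ to $w$ the label $x$ with probability $\ve a_x(z)a_x(w)/R(z,w)$.
The unlabeled steps are governed by $N$, and the successive labels form the $\mu$-random walk.
\end{rem}

\section{Martin boundaries of FLS-restrictions}\label{secmar}

In this section, $H$ is a Hadamard manifold with pinched negative curvature, and the origin $o\in X$ is arbitrary.
Put $K_\lambda(x,y)=G_\lambda(x,y)/G_\lambda(o,y)$ when $G_\lambda$ is finite.
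Since $\vf=1$ on $X$, we have $K(x,\cdot)=K_\lambda(x,\cdot)$ for $x\in X$.
We write $A\asymp B$ if $A/B$ lies between positive constants which depend only on $H$ and $\lambda$.

The following is Ancona's theorem; see \cite[Theorems 1, 3, 5, and Remark 2.1]{An}.

\begin{thm}[Ancona]\label{ancona}
Let $0\le\lambda<\lambda_0(H)$. Then
\begin{enumerate}
\item
for $\zeta\in\partial_{\geo}H$, the limit $K_\lambda(\cdot,\zeta)=\lim_{y\to\zeta}K_\lambda(\cdot,y)$ exists and is a positive solution of $\Delta u=\lambda u$;
\item
$G_\lambda(x,y)\asymp G_\lambda(x,z)G_\lambda(z,y)$ if $z$ lies on the segment $[x,y]$ at distance at least $1$ from $x$ and $y$;
\item
for each $x\in H$, $G_\lambda(x,z)\to0$ as $z\to\infty$.
\end{enumerate}
\end{thm}

Right-angled triangles in $H$ are uniformly thin.
Hence there is a $\delta>0$ such that, for every $x\in H$ and every complete geodesic $c$, the foot point of $x$ on $c$ is within distance $\delta$ of both rays $[x,c(\pm\infty))$.

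\begin{lem}\label{factor}
Under the assumptions of Theorem \ref{main}(2), $\mathcal S$ is transient and the limits $K_\lambda(x,\zeta)>0$ exist for all $x\in H$ and $\zeta\in\partial_{\geo}H$.
Moreover, there is a positive symmetric function $W$ on $H\times H$, with $W(x,z)\to0$ as $z\to\infty$, such that
\begin{align}\label{mult}
  K_\lambda(x,\zeta)\asymp W(x,z)K_\lambda(z,\zeta)
  \quad\text{whenever $\rho(z,[x,\zeta))\le\delta$.}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\lambda<\lambda_0(H)$.
Then $G_\lambda$ is finite off the diagonal, and Theorem \ref{ancona} applies.
If $\rho(x,z)<\delta+1$, put $W(x,z)=1$; then \eqref{mult} follows from \eqref{cy}.
Otherwise put $W(x,z)=G_\lambda(x,z)$, and choose $z'\in[x,\zeta)$ with $\rho(z,z')\le\delta$.
Apply Theorem \ref{ancona}(2) at $z'$, divide by $G_\lambda(o,y)$, and let $y\to\zeta$ along the ray.
This gives $K_\lambda(x,\zeta)\asymp G_\lambda(x,z')K_\lambda(z',\zeta)$.
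Since $[z,z']$ has distance at least $1$ from $x$, \eqref{cy} allows us to replace $z'$ by $z$.

Suppose now that $H$ is symmetric and $\lambda=\lambda_0(H)$.
Then $H$ has rank one, its Busemann functions $b_\zeta$, normalized by $b_\zeta(o)=0$, satisfy $\Delta b_\zeta=-h$ for a constant $h>0$, and $\lambda=h^2/4$.
Thus $u=\psi(b_\zeta)$ solves $\Delta u=\lambda u$ if and only if $\psi''+h\psi'+h^2\psi/4=0$, that is,
\begin{align}\label{ode}
  \psi(t)=(\alpha+\beta t)e^{-ht/2}.
\end{align}
The positive solutions $e^{-hb_\zeta/2}$ are not all proportional.
Hence $H$ is not $\lambda_0$-recurrent \cite[Theorem 2.7]{Su}, which means that $\mathcal S$ is transient.

Let $y_n\to\zeta$.
By \eqref{cy}, after passing to a subsequence, $K_\lambda(\cdot,y_n)$ converges locally uniformly to a positive solution $u$ with $u(o)=1$.
Let $c_n$ and $c$ be the complete unit speed geodesics which start at $o$ towards $y_n$ and $\zeta$.
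Given $x\in H$, put $t_n=\rho(o,y_n)-\rho(x,y_n)$, so that $t_n\to-b_\zeta(x)$.
The points $x$ and $c_n(t_n)$ have the same distance from $y_n$.
As $H$ is two-point homogeneous, $K_\lambda(\cdot,y_n)$ takes the same value at both.
In the limit, $u(x)=u(c(-b_\zeta(x)))$.
Hence $u=\psi(b_\zeta)$, where $\psi$ is positive on all of $\R$ and $\psi(0)=1$.
This forces $\beta=0$ and $\alpha=1$ in \eqref{ode}.
The limit is thus independent of the subsequence, and $K_\lambda(\cdot,\zeta)=e^{-hb_\zeta/2}$.
Finally, $|b_\zeta(x)-b_\zeta(z)-\rho(x,z)|\le2\delta$ in the situation of \eqref{mult}, so we may take $W=e^{-h\rho/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Transience is part of Lemma \ref{factor}.
Let $\mu$ be any FLS-restriction, with origin $o$.
Recall that $X\cup\partial_\mu X$ is a metrizable compactification of $X$.
A sequence $(y_n)$ which leaves all finite subsets of $X$ converges in it if and only if $k(\cdot,y_n)$ converges pointwise, and the boundary points are the limit functions.

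If $y_n\in X$ and $y_n\to\xi\in\Lambda_\Gamma$, then, for each $x\in X$ and all large $n$,
\begin{align*}
  k(x,y_n)=K_\lambda(x,y_n)\to K_\lambda(x,\xi).
\end{align*}
Hence the identity of $X$ extends by continuity to a map $X\cup\Lambda_\Gamma\to X\cup\partial_\mu X$ which sends $\xi\in\Lambda_\Gamma$ to $K_\lambda(\cdot,\xi)|_X\in\partial_\mu X$.
Its image is compact and dense, so it is surjective.
By compactness, it only remains to prove injectivity on $\Lambda_\Gamma$.

Let $\xi\ne\eta$ in $\Lambda_\Gamma$ and $Q=K_\lambda(\cdot,\eta)/K_\lambda(\cdot,\xi)$.
Fix a point $z_0$ on the geodesic from $\eta$ to $\xi$.
Let $x\in X$ tend to $\xi$, and let $z$ be its foot point on this geodesic.
Then $z\to\xi$, so that eventually $z_0\in[z,\eta)$ and $z\in[z_0,\xi)$.
Apply \eqref{mult} first to the rays from $x$ to $\eta$ and $\xi$, and then to $[z,\eta)$ and $[z_0,\xi)$.
We get
\begin{align*}
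  Q(x)\asymp Q(z)\asymp W(z_0,z)^2\,Q(z_0)\to0.
\end{align*}
Thus $Q$ is not identically $1$ on $X$.
\end{proof}

\appendix
\section{On the size of the jumps}\label{secmom}

We now prove the second assertion of Theorem \ref{main}(1).
Assume that $\mathcal S$ is transient and that the Ricci curvature of $H$ is at least $-(d-1)\kappa^2$, where $d=\dim H$ and $\kappa>0$.
We use the Laplacian and volume comparison theorems; see \cite[Chapter I]{SY}.

\begin{lem}\label{step}
There is a constant $C$ such that
\begin{align*}
  \int R(z,w)\rho(z,w)\,dm(w)\le C\quad\text{for all $z\in H$.}
\end{align*}
\end{lem}

\begin{proof}
Let $\rho_z=\rho(z,\cdot)$ and $f=(1+\rho_z^2)^{1/2}$.
Then $f$ is $1$-Lipschitz and smooth near $z$.
By Laplacian comparison, $-\Delta\rho_z\le(d-1)(\kappa+1/\rho_z)$ weakly on $H\setminus\{z\}$.
Hence $-\Delta f\le1+(d-1)(\kappa+1)$ weakly on $H$.
Together with \eqref{cy} for $\vf$, this gives $-Df\le C_1$, where $C_1$ does not depend on $z$.
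In other words,
\begin{align*}
  (1+D)(f+C_1)\ge f.
\end{align*}
On a smooth relatively compact domain, the solution of $(1+D)u=f$ with zero boundary values is therefore at most $f+C_1$, by the weak maximum principle.
Along an exhaustion of $H$, these solutions increase to $Rf$.
We conclude that $(R\rho_z)(z)\le(Rf)(z)\le1+C_1$.
\end{proof}

Let $F\subseteq H$ be a Borel fundamental domain for $\Gamma$.
A square-integrable $\lambda_0(M)$-eigenfunction on $M$ lifts to a multiple of $\vf$ \cite[Theorems 2.7 and 2.8]{Su}.
If there is one, then $m(F)<\infty$.
The following therefore completes the proof of Theorem \ref{main}.

\begin{prop}\label{moment}
The random walk \eqref{mu} satisfies
\begin{align*}
  \sum_{y\in X}\mu(o,y)\rho(o,y)\le2r+\frac{C|\Gamma_o|}{\ve}\,m(F).
\end{align*}
If $m(F)<\infty$, then its entropy $-\sum_y\mu(o,y)\ln\mu(o,y)$ is finite as well.
\end{prop}

\begin{proof}
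Put $N_\rho(z,w)=N(z,w)\rho(z,w)$.
Since $N\le R$, Lemma \ref{step} gives $N_\rho1\le C$.
The term $\la a_o,N^na_y\ra$ is an integral over chains $z_0,\dots,z_n$ with $z_0\in B_o$ and $z_n\in B_y$.
For each such chain,
\begin{align*}
  \rho(o,y)\le2r+\sum_{i=1}^n\rho(z_{i-1},z_i).
\end{align*}
Insert this under the integral, multiply by $\ve$, and sum over $n$ and $y$.
With $\sigma=\ve\sum_ya_y$ as before, we obtain
\begin{align*}
  \sum_y\mu(o,y)\rho(o,y)
  &\le2r+\sum_{i,j\ge0}\la a_o,N^iN_\rho N^j\sigma\ra\\
  &=2r+\la Ua_o,N_\rho U\sigma\ra
  \le2r+C\int_HUa_o\,dm,
\end{align*}
by the symmetry of $N$ and \eqref{sub}.
Now cover $H$ by the translates of $F$.
The invariance of $U$ and a second application of \eqref{sub} give
\begin{align*}
  \int_HUa_o\,dm
  \le\sum_{\gamma\in\Gamma}\int_FUa_{\gamma o}\,dm
  =\frac{|\Gamma_o|}{\ve}\int_FU\sigma\,dm
  \le\frac{|\Gamma_o|}{\ve}\,m(F).
\end{align*}
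This proves the first claim.

The second follows by the usual argument; compare \cite[Lemma 2.1]{BL1}.
The balls $B_y$ are disjoint and have equal Riemannian volume, and the volume of $B(o,t)$ grows at most exponentially in $t$.
Hence $\sum_ye^{-s\rho(o,y)}<\infty$ for some $s>0$.
For $u>0$ and $v\in\R$, the inequality $\ln(e^{-v}/u)\le e^{-v}/u$ reads $-u\ln u\le uv+e^{-v}$.
Therefore
\begin{align*}
  -\sum_y\mu(o,y)\ln\mu(o,y)
  \le s\sum_y\mu(o,y)\rho(o,y)+\sum_ye^{-s\rho(o,y)},
\end{align*}
which is finite if $m(F)<\infty$.
\end{proof}

\end{document}
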